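\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\calh}{\mathcal H}
\newcommand{\calu}{\mathcal U}
\newcommand{\Z}{\mathbb Z}

\title{Primes dividing the indices in a coset partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that an arbitrary group is partitioned into finitely many cosets,
with no index occurring more than $M$ times. We bound the primes that
divide the indices by $M^{1+o(1)}$, provided that no single index has many
small prime factors. With no such proviso, we bound them in terms of $M$
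and a subpolynomial function of the number of cosets.
\end{abstract}

\section{Introduction}

Let $G$ be a group. A \emph{coset partition} of $G$ is an expression of $G$
as a disjoint union of finitely many left cosets of subgroups of finite
index. Its \emph{multiplicity} is the largest number of these cosets that
have the same index. Herzog and Sch\"onheim conjectured that a partition
with more than one part never has multiplicity one~\cite{hs}.

For $G=\Z$ much more is known. It was conjectured by Burshtein~\cite{bur},
and proved by Simpson~\cite{sim}, that the primes dividing the indices are
bounded in terms of the multiplicity $M$. In fact they are $O(M\log M)$.
Berger, Felzenbaum and Fraenkel obtained a bound of this kind for pyramidal
groups, which form a class of soluble groups~\cite{bff}. Sun obtained one
for partitions, and more generally uniform covers, by cosets of subnormal
subgroups~\cite{sun}. Whether the primes are bounded in terms of $M$ for
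arbitrary subgroups of arbitrary groups is an open problem.

We prove such a bound with no hypothesis on the structure of the group or
of the subgroups, but with an arithmetic hypothesis: no single index may
have too many prime factors below a threshold that is polynomial in $M$.
Nothing is assumed about the larger primes, or about the powers to which
primes occur. The bound obtained is $M^{1+o(1)}$, and the exponent is best
possible. We have not been able to remove the arithmetic hypothesis, so we
fall short of a complete solution, and we do not prove the
Herzog--Sch\"onheim conjecture. For a partition with $k$ parts and no
further hypothesis, we show that each prime is at most $M^{1+o(1)}$ or at
most $k^{o(1)}$.

The closest earlier work known to us is Menon's recent proof of the
Herzog--Sch\"onheim conjecture for soluble groups~\cite{men}. The
conjecture for almost simple groups is treated in~\cite{alm}. Menon uses
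the subgroup generated by the $p$-elements, and the fact that in a soluble
group of this kind a proper subgroup of index prime to $p$ has index
divisible by a large prime power. We use the same subgroup, and
Lemma~\ref{prim} extends that fact to insoluble groups. His theorem deals
with every prime, whereas ours give no information about small primes. On
the other hand ours allow any multiplicity and any composition factors.
The counting argument for the largest prime comes from~\cite{bff}. To
treat many primes at once we adapt the distortion method of Balister,
Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{bbmst}, which builds on
work of Hough~\cite{hough}.

After stating the results, we deduce from the classification of finite
simple groups what we need about degrees of primitive groups. We then give
examples, two of which explain why the arithmetic hypothesis appears. The
proofs use some inequalities for unions of cosets, which are collected in
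an appendix.

\section{Definitions and results}

Let $C_i=g_iH_i$, for $1\le i\le k$, be left cosets of subgroups of finite
index $n_i$ in a group $G$. They form a \emph{uniform cover} if the number
of $i$ with $x\in C_i$ is the same for every $x\in G$. A coset partition
is the case in which this number is one. The \emph{multiplicity} of the
cover is the largest number of times that one value occurs among
$n_1,\ldots,n_k$.

Call the cover \emph{reduced} if no non-trivial normal subgroup of $G$
lies in every $H_i$. In this case $G$ is finite. Any uniform cover gives a
reduced one with the same indices, on factoring out the intersection of
all conjugates of all the $H_i$. We shall therefore consider reduced
covers, and bound all the primes that divide $|G|$. These include the
primes that divide the indices.

Throughout, $p$ and $q$ denote primes, and prime factors are counted
without multiplicity. A positive integer is \emph{$x$-smooth} if it has no
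prime factor greater than $x$. For $j\ge0$ put
$$h(j)=\sqrt{j\log(j+2)}.$$

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Suppose
that $G$ has a reduced uniform cover of multiplicity $M$, and that
$$n\ge\max\{CM^9,\ e^{Ch(j)}\}.$$
If each index has at most $j$ prime factors not exceeding $n$, then $|G|$
is $n$-smooth.
\end{theorem}

For a finite group $G$, let $S$ be the largest soluble normal subgroup,
and let $P$ be the smallest normal subgroup that contains $S$ and has
soluble quotient. Define the \emph{insoluble part} of the index of a
subgroup $H$ to be
$$u(H)=|P:(H\cap P)S|.$$
This divides $|G:H|$, and equals $1$ when $G$ is soluble.

\begin{theorem}\label{sharp}
For each $\epsilon>0$ there is a constant $C_\epsilon$ with the following
property. Suppose that $G$ has a reduced uniform cover of multiplicity $M$
in which each $u(H_i)$ has at most $j$ prime factors. Then every prime $p$
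dividing $|G|$ satisfies
$$p\le\max\{C_\epsilon M^{1+\epsilon},\ e^{C_\epsilon h(j)}\}.$$
\end{theorem}

\begin{remark}
Under the hypotheses of Theorem~\ref{main}, its conclusion shows that each
index has at most $j$ prime factors altogether. Hence the bound of
Theorem~\ref{sharp} also holds under those hypotheses.
\end{remark}

\begin{theorem}\label{count}
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, if $G$
has a reduced uniform cover of multiplicity $M$ by $k$ cosets, then every
prime $p$ dividing $|G|$ satisfies
$$p\le\max\{C_\epsilon M^{1+\epsilon},\ e^{C_\epsilon\sqrt{\log k}}\}.$$
\end{theorem}

Taking $M=1$ in Theorems \ref{main} and~\ref{count} gives the following
restrictions on a counterexample to the Herzog--Sch\"onheim conjecture.

\begin{corollary}
There are absolute constants $n_0$ and $c>0$ with the following property.
Suppose that $G$ has a reduced uniform cover with distinct indices, and
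that a prime $p>n_0$ divides $|G|$. Then the cover has at least
$p^{c\log p}$ members. Moreover, whenever $n_0\le n<p$, some index has at
least $c(\log n)^2/\log\log n$ prime factors not exceeding $n$.
\end{corollary}

\section{Degrees of primitive groups}

For a non-abelian finite simple group $T$, let $D(T)$ be the set of
indices of maximal subgroups of $T$, and let $m(T)$ be its least element.
Since $T$ embeds in the symmetric group of degree $m(T)$, every prime
divisor of $|T|$ is at most $m(T)$. For a set $D$ of positive integers,
write $\sigma(D)=\sum_{d\in D}1/d$.

We use four known facts. The last three depend on the classification of
finite simple groups.

\begin{enumerate}
\item Suppose that a finite primitive group has a minimal normal subgroup
$T^e$, where $T$ is non-abelian simple and $e\ge2$. Then its degree is
$m^f$ for some integers $m\ge2$ and $f\ge e/2$. This is contained in the
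O'Nan--Scott theorem~\cite[Chapter~4]{dm}.

\item The group $\Out(T)$ is soluble. If a prime $p\ge5$ divides
$|\Out(T)|$ but not $|T|$, then $T$ is of Lie type over a field of order
$r^f$, with $r$ prime and $p\mid f$, and every prime divisor of $r^f-1$
divides $|T|$. See the orders listed in~\cite[\S5.1]{kl}.

\item For each $s>1$, the sum of $|T:H|^{-s}$ over all maximal subgroups
$H$ of $T$ tends to zero as $|T|\to\infty$. This is a theorem of Liebeck,
Martin and Shalev~\cite{lms}.

\item Apart from alternating groups and the groups $\mathrm{PSL}_2(q)$
with $q$ prime, there are $O(x^{1/2})$ groups $T$ with $m(T)\le x$. This
follows from the table of minimal degrees in~\cite{gmps}. Indeed, for
$\mathrm{PSL}_2$ over a field of order $y>11$ the minimal degree is $y+1$.
For the other families of Lie type it is at least an absolute constant
times $y^{\max(2,l)}$, where $l$ is the rank.
\end{enumerate}

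A maximal subgroup of index $d$ in $T$ has $d$ conjugates. So by the third
fact, $\sum_{d\in D(T)}d^{-\delta}$ is bounded independently of $T$, for
each fixed $\delta$ with $0<\delta<1$. It follows that
\begin{equation}\label{zeta}
\sigma(D(T))=O_\delta\bigl(m(T)^{\delta-1}\bigr).
\end{equation}

For $q\ne p$, let $o(q)$ be the multiplicative order of $q$ modulo $p$,
and define
$$D_0(p)=\{p\}\cup\{q^{o(q)}:q<p\}\cup\{q^{\lceil p/2\rceil}:q\le p\}.$$
The second of these sets consists of fewer than $p$ numbers of the form
$ap+1$ with $a\ge1$. Hence
\begin{equation}\label{dzero}
\sigma(D_0(p))\le\frac{2+\log p}{p}+p\,2^{-p/2}
=O\Bigl(\frac{\log p}{p}\Bigr).
\end{equation}

\begin{lemma}\label{prim}
Let $p\ge5$, and let $X$ be a finite primitive group of degree $d>1$ and
of $p$-smooth order. Suppose that every non-trivial quotient of $X$ has
order divisible by $p$. Then one of the following holds.
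\begin{enumerate}
\item[(a)] The degree $d$ is divisible by a member of $D_0(p)$.
\item[(b)] The group $X$ has a non-abelian simple normal subgroup $T$ of
order divisible by $p$, and $d$ is divisible by a member of $D(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $X$. If $N$ is abelian, then
$d=|N|=q^e$ for some $q\le p$, and $X\le\mathrm{AGL}_e(q)$. Since $p$
divides $|X|$, either $q=p$ or $o(q)\le e$. Thus (a) holds.

Otherwise $N=T^e$ with $T$ non-abelian simple. If $e\ge2$, the transitive
group induced by $X$ on the $e$ factors has order divisible by $p$, so
that $e\ge p$. The first fact now gives~(a).

Suppose finally that $e=1$. Since $T$ is transitive, $d$ is the index of a
proper subgroup of $T$, and so is divisible by a member of $D(T)$. The
non-trivial quotient $X/C_X(T)$ embeds in $\Aut(T)$, so $p$ divides
$|T|\,|\Out(T)|$. If $p$ did not divide $|T|$, the second fact would show
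that every prime divisor of $r^p-1$ divides $|T|$, for some prime $r$. By
Zsigmondy's theorem one of these divisors is congruent to $1$ modulo $p$.
This is impossible because $|T|$ is $p$-smooth, and so (b) holds.
\end{proof}

We need two consequences. The first gives a good estimate at one prime,
and the second gives a weaker estimate that can be summed over all primes.

\begin{corollary}\label{top}
Let $0<\delta<1$, and let $G$ be a finite group whose order has largest
prime factor $p\ge5$. There are a normal subgroup $R\ne1$ and a set $D$
with $\sigma(D)=O_\delta(p^{\delta-1})$ such that the index in $R$ of
every proper subgroup of $R$ is divisible by a member of $D$.
\end{corollary}

\begin{proof}
If $G$ has a non-abelian composition factor of order divisible by $p$,
choose one, call it $T_0$, and put $D=D_0(p)\cup D(T_0)$. Otherwise let
$T_0$ be cyclic of order $p$, and put $D=D_0(p)$. The estimate for
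$\sigma(D)$ follows from (\ref{zeta}) and~(\ref{dzero}).

The normal subgroups whose quotients have no composition factor $T_0$ are
closed under intersection. Let $R$ be the smallest of them, so that
$R\ne1$. Applied to $R$, the same construction gives a characteristic
subgroup of $R$, and by minimality this is $R$ itself. Hence every
non-trivial quotient of $R$ maps onto $T_0$.

It suffices to consider a maximal subgroup of $R$. Lemma~\ref{prim}
applies to the group $X$ induced by $R$ on its cosets, and we need only
show that $T\cong T_0$ in case~(b). In that case $T$ is a composition
factor of $G$, and so $T_0$ was chosen to be non-abelian. The group
$X/TC_X(T)$ embeds in the soluble group $\Out(T)$, and must therefore be
trivial. Thus $X=T\times C_X(T)$ maps onto $T$, and $T\cong T_0$.
\end{proof}

For $p\ge5$, let $D_1(p)$ be the union of $D_0(p)$ and of the sets $D(T)$
for all non-abelian simple $T$ whose order has largest prime factor $p$.
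Put $\gamma(p)=\sigma(D_1(p))$.

\begin{corollary}\label{layer}
Let $p\ge5$, and let $N$ be a group of $p$-smooth order that is generated
by $p$-elements. The index of every proper subgroup of $N$ is divisible by
a member of $D_1(p)$, and in particular is at least $p$. Moreover, for
$n\ge4$,
$$\sum_{p>n}\gamma(p)^2(\log p)^{12}=O(n^{-1/4}).$$
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{prim}. For the second, take
$\delta=1/50$ in~(\ref{zeta}), and let $p^+$ be the least prime greater
than $p$. There are $p^+-p$ alternating groups whose order has largest
prime factor $p$. The only group $\mathrm{PSL}_2(q)$ with this property
and with $q$ prime is $\mathrm{PSL}_2(p)$. Hence
$$\gamma(p)=O\bigl((p^+-p)p^{\delta-1}+\beta(p)\bigr),$$
where $\beta(p)$ is the sum of $m(T)^{\delta-1}$ over the remaining groups
$T$ in the definition of $D_1(p)$.

Each of these groups has $m(T)\ge p$. The fourth fact therefore gives
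$\sum_{p\ge x}\beta(p)=O(x^{\delta-1/2})$. By Ingham's
theorem~\cite{ing} we have $p^+-p=O(p^{2/3})$, and so the sum of
$(p^+-p)^2$ over $x\le p<2x$ is $O(x^{5/3})$. Consequently
$$\sum_{x\le p<2x}\gamma(p)^2=O(x^{2\delta-1/3}).$$
Since $2\delta-1/3<-1/4$, summing over $x=n,2n,4n,\ldots$ gives the
result.
\end{proof}

\section{Examples}

\begin{example}
The cosets of a subgroup of prime index $p$ form a partition of
multiplicity $p$. So the exponent $1+\epsilon$ in Theorems \ref{sharp}
and~\ref{count} cannot be replaced by any number less than $1$. The
multiplicity can be smaller than the largest prime. For example, take the
five residue classes modulo $5$ in $\Z$, split one into two classes modulo
$10$, and split another into three classes modulo $15$. This partition has
multiplicity~$3$.
\end{example}

\begin{example}
The cosets of a point stabilizer in $\mathrm{AGL}_1(8)$ form a reduced
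partition in which every index is $8$, although the largest prime dividing
the order of the group is $7$. This is an instance of case~(a) of
Lemma~\ref{prim}. For an instance of case~(b), take the cosets of a point
stabilizer in the alternating group of degree $2^e\ge8$.
\end{example}

In a finite soluble group, a union of cosets has density at least that of
the set of integers divisible by one of the indices (Lemma~\ref{soluble}).
Inequalities of this type underlie the results of \cite{bff}
and~\cite{sun}. The inequality fails in the smallest insoluble group.

\begin{example}
Choose elements $a,b,c$ of $A_5$, of orders $2,3,5$, with $abc=1$. The
cosets $\langle a\rangle$, $a\langle b\rangle$ and $\langle c\rangle$ meet
in pairs in the three distinct points $1$, $a$ and $ab$. Their union
therefore has density $7/60$. Their indices are $30$, $20$ and $12$, and
the integers divisible by one of these numbers have density $8/60$.
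\end{example}

In an arbitrary group we use only the fact that cosets of indices $m$ and
$m'$ meet in a set of density at most $1/\lcm(m,m')$. For a non-empty
finite set $\calu$ of positive integers, let $\lambda(\calu)$ be the
largest eigenvalue of the matrix
$$\left(\frac{\gcd(m,m')}{\sqrt{mm'}}\right)_{m,m'\in\calu}.$$
This number measures what is lost by doing so (Lemma~\ref{moment}).

\begin{example}
Let $\calu$ be the set of all squarefree $n$-smooth numbers. The matrix
above is a tensor product of $2\times2$ matrices, and
$$\lambda(\calu)=\prod_{q\le n}(1+q^{-1/2}).$$
This grows faster than every power of $n$. The arithmetic hypotheses in
our theorems serve only to keep $\lambda(\calu)$ below a small power of
the prime or threshold in question. We know of no cover that shows these
hypotheses to be necessary.
\end{example}

\section{Proofs}

Write $\mu$ for the uniform probability measure on any finite group, and
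put
$$K(x)=\prod_{q\le x}\frac{q}{q-1}.$$
This is the sum of the reciprocals of the $x$-smooth numbers, and it is
$O(\log x)$ by Mertens' theorem.

\begin{lemma}\label{saturate}
Let $(C_i)$ be a reduced uniform cover of $G$, let $R\ne1$ be a normal
subgroup, and let $A$ be the set of $i$ with $R\not\le H_i$. Then
$\bigcup_{i\in A}C_i$ is a non-empty union of cosets of $R$.
\end{lemma}

\begin{proof}
The set $A$ is non-empty because the cover is reduced. For $i\notin A$,
the indicator function of $C_i$ is constant on cosets of $R$. The sum of
all the indicator functions is constant, and so their sum over $i\in A$ is
also constant on cosets of $R$.
\end{proof}

We begin with the two theorems whose proofs involve only the largest
prime.

\begin{proof}[Proof of Theorems \ref{sharp} and~\ref{count}]
Choose $\delta>0$ so that $1-3\delta=1/(1+\epsilon)$. We may assume that
$p$ is the largest prime dividing $|G|$, and that it exceeds any given
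constant depending on $\epsilon$. Take $R$ and $D$ from
Corollary~\ref{top}, and $A$ from Lemma~\ref{saturate}. Denote images in
$G/R$ by bars. Let $U=\bigcup_{i\in A}\bar C_i$, and let $\mathcal M$ be
the set of the numbers $m_i=|\bar G:\bar H_i|$ for $i\in A$.

For $i\in A$ we have $n_i=m_i\,|R:R\cap H_i|$. Thus $n_i$ is the product
of a member of $\mathcal M$, a member of $D$ and a $p$-smooth number.
Since no index occurs more than $M$ times, Lemma~\ref{saturate} gives
\begin{equation}\label{upper}
0<\mu(U)\le\sum_{i\in A}\frac1{n_i}
\le M\,\sigma(\mathcal M)\,\sigma(D)\,K(p).
\end{equation}

Let $S\le P$ be the subgroups used to define insoluble parts. The groups
$\bar S$ and $\bar G/\bar P$ are soluble. Let $\calu$ be the set of the
numbers $|\bar P:(\bar H_i\cap\bar P)\bar S|$ for $i\in A$. Each divides
the corresponding $u(H_i)$, because $\bar H_i\cap\bar P$ contains the
image of $H_i\cap P$. Apply Lemma~\ref{extension} twice, along the series
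$\bar G\ge\bar P\ge\bar S\ge1$. Using Lemma~\ref{soluble} for the outer
factors and Lemma~\ref{moment} for the middle one, we obtain
$$\sigma(\mathcal M)\le K(p)^2\lambda(\calu)\,\mu(U).$$
Together with~(\ref{upper}), this shows that
$1\le M\sigma(D)K(p)^3\lambda(\calu)$. As $p$ is large, it follows that
$$p^{1-2\delta}\le M\lambda(\calu).$$

If $\lambda(\calu)\le p^\delta$, then $p\le M^{1+\epsilon}$. Suppose
instead that $\lambda(\calu)>p^\delta$. In the setting of
Theorem~\ref{sharp}, the members of $\calu$ are $p$-smooth and have at
most $j$ prime factors each, so Lemma~\ref{eigen} gives
$p\le e^{C_\epsilon h(j)}$. In the setting of Theorem~\ref{count} we have
$|\calu|\le k$, so~(\ref{bs}) gives $p\le e^{C_\epsilon\sqrt{\log k}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R_x$ be the subgroup of $G$ generated by all $q$-elements with $q>x$.
We may take $C\ge4$, so that $n\ge4$. Suppose that $R_n\ne1$, and let
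$p_1<\cdots<p_r$ be the primes greater than $n$ that divide $|G|$. Put
$G_0=G/R_n$ and $G_a=G/R_{p_a}$, so that $G_r=G$. The kernel $N_a$ of
$G_a\to G_{a-1}$ has $p_a$-smooth order and is generated by
$p_a$-elements. It may be trivial.

Say that $i$ has \emph{level} $a$ if $a$ is least such that $H_i$ contains
the kernel of $G\to G_a$. We then regard $C_i$ as a coset in $G_a$. Let
$U$ be the union of the images in $G_0$ of the cosets of positive level,
and let $\calu$ be the set of indices of those images. By
Lemma~\ref{saturate}, $U$ is non-empty and its inverse image in $G$ is
covered by the cosets of positive level. Each member of $\calu$ is an
$n$-smooth divisor of some $n_i$, and so has at most $j$ prime factors.
Write $\lambda=\lambda(\calu)$. If $C$ is large enough,
Lemma~\ref{eigen} gives $\lambda\le n^{1/100}$.

We define measures $\nu_a$ on the groups $G_a$. Let $\nu_0$ be the
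restriction of $\mu$ to $U$. For $x\in G_{a-1}$, let $\alpha_a(x)$ be the
proportion of the fibre over $x$ in $G_a$ that is covered by cosets of
level $a$. If $\alpha_a(x)\le1/2$, share the mass $\nu_{a-1}(x)$ equally
among the remaining points of that fibre. Otherwise give the fibre mass
zero. This defines $\nu_a$.

The mass lost at step $a$ is at most $4\int\alpha_a^2\,d\nu_{a-1}$. The
measure $\nu_r$ is supported on points that lie over $U$ and belong to no
coset of positive level. There are no such points, and so
\begin{equation}\label{loss}
\mu(U)\le4\sum_{a=1}^r\int\alpha_a^2\,d\nu_{a-1}.
\end{equation}

Next we bound the measure of a coset. For a subgroup $H\le G_a$, let
$m(H)$ be the index of its image in $G_0$, and let $t(H)=|Q:H\cap Q|$,
where $Q$ is the kernel of $G_a\to G_0$. Thus $|G_a:H|=m(H)t(H)$. Let $w$
be the completely multiplicative function with
$$w(q)=2^{\min(1,\,\log q/\log n)}.$$
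Then $w(s)\ge2$ whenever $s\ge n$. We claim that
\begin{equation}\label{coset}
\nu_a(gH)\le\frac{1}{m(H)}\cdot\frac{w(t(H))}{t(H)}.
\end{equation}
This is clear for $a=0$. For $a\ge1$, let $g'H'$ be the image of $gH$ in
$G_{a-1}$, and put $s=|N_a:H\cap N_a|$. Then $m(H)=m(H')$ and
$t(H)=s\,t(H')$, and $gH$ occupies a proportion $1/s$ of each fibre over
$g'H'$. The construction of $\nu_a$ gives
$$\nu_a(gH)\le\min(1,2/s)\,\nu_{a-1}(g'H').$$
By Corollary~\ref{layer}, either $s=1$ or $s\ge p_a>n$. In both cases
$\min(1,2/s)\le w(s)/s$, and (\ref{coset}) follows by induction.

Now fix $a\ge1$. For each $i$ of level $a$, let $C_i'$ and $H_i'$ be the
images of $C_i$ and $H_i$ in $G_{a-1}$. Put $m_i=m(H_i')$ and
$t_i=t(H_i')$. Then $n_i=m_it_is_i$, where $s_i$ is the index of a proper
subgroup of $N_a$. We have
$$\alpha_a\le\sum_i\frac{1_{C_i'}}{s_i},$$
the sum being over all $i$ of level $a$. If $C_i'\cap C_{i'}'$ is
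non-empty, it is a coset of $H=H_i'\cap H_{i'}'$. Here $m(H)$ is a common
multiple of $m_i$ and $m_{i'}$, and $t(H)$ is a common multiple of $t_i$
and $t_{i'}$. Since $w(q)\le q$ for every $q$, it follows
from~(\ref{coset}) that
$$\int\alpha_a^2\,d\nu_{a-1}\le\sum_{i,i'}
\frac{1}{\lcm(m_i,m_{i'})}\cdot
\frac{w(\lcm(t_i,t_{i'}))}{\lcm(t_i,t_{i'})}\cdot\frac1{s_is_{i'}}.$$

The triple $(m_i,t_i,s_i)$ determines $n_i$, so each triple occurs at most
$M$ times. The right-hand side is therefore at most $M^2$ times a product
of three sums, which we estimate in turn. By Lemma~\ref{moment},
$$\sum_{m,m'\in\calu}\frac1{\lcm(m,m')}
\le\lambda\,\sigma(\calu)\le\lambda^2\mu(U).$$
For the second sum, put $y_q=w(q)/q$. As $n\ge4$, we have
$y_q\le\min(2/q,2^{-1/2})$. Summing over all pairs of $p_a$-smooth
numbers,
$$\sum_{t,t'}\frac{w(\lcm(t,t'))}{\lcm(t,t')}
=\prod_{q\le p_a}\frac{1+y_q}{(1-y_q)^2}
\le\exp\Bigl(\sum_{q\le p_a}\frac{10}{q}\Bigr)
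=O\bigl((\log p_a)^{10}\bigr).$$
Finally, each $s_i$ is a $p_a$-smooth multiple of a member of $D_1(p_a)$.
So the sum of $1/ss'$ over all pairs of possible values is at most
$\gamma(p_a)^2K(p_a)^2$.

Substitute these estimates in~(\ref{loss}) and cancel $\mu(U)$. By
Corollary~\ref{layer}, there is an absolute constant $B$ such that
$$1\le BM^2\lambda^2n^{-1/4}\le Bn^{2/9+1/50-1/4}.$$
The last exponent is negative and $n\ge C$. This is a contradiction once
$C$ is large enough.
\end{proof}

\section{Appendix: unions of cosets}

For a finite group $G$ and a set $\calh$ of subgroups, let $L(G,\calh)$ be
the least number $L$ with the following property. Whenever $U$ is the
union of a family of left cosets of members of $\calh$, and $\mathcal M$
is the set of their indices,
$$\sigma(\mathcal M)\le L\,\mu(U).$$
Note that each index is counted once on the left, however often it occurs.
We claim no novelty for the methods in this appendix.

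\subsection{Arbitrary groups and extensions}

\begin{lemma}\label{moment}
Let $U$ be the union of a non-empty family of left cosets in a finite
group, and let $\calu$ be the set of their indices. Then
$$\sum_{m,m'\in\calu}\frac1{\lcm(m,m')}\le\lambda(\calu)\,\sigma(\calu)
\quad\text{and}\quad\sigma(\calu)\le\lambda(\calu)\,\mu(U).$$
In particular $L(G,\calh)\le\lambda(\mathcal V)$ for any finite set
$\mathcal V$ that contains the indices of the members of $\calh$.
\end{lemma}

\begin{proof}
For the first inequality, evaluate the quadratic form of the matrix that
defines $\lambda(\calu)$ on the vector $(m^{-1/2})_{m\in\calu}$. For the
second, choose one coset of each index, and let $f$ be the sum of their
indicator functions. Two left cosets of indices $m$ and $m'$ are either
disjoint or meet in a coset whose index is divisible by $\lcm(m,m')$.
Hence $\int f^2\,d\mu\le\lambda(\calu)\sigma(\calu)$. By the
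Cauchy--Schwarz inequality,
$$\sigma(\calu)^2=\Bigl(\int f\,d\mu\Bigr)^2
\le\mu(U)\,\lambda(\calu)\,\sigma(\calu).$$
The last statement follows because $\lambda$ does not increase on passing
to a subset.
\end{proof}

\begin{lemma}\label{extension}
Let $N$ be normal in $G$. Let $\calh'$ consist of the subgroups $H\cap N$,
and $\calh''$ of the subgroups $HN/N$, for $H\in\calh$. Then
$$L(G,\calh)\le L(N,\calh')\,L(G/N,\calh'').$$
\end{lemma}

\begin{proof}
Write $L'$ and $L''$ for the two factors on the right. Take a family of
cosets $gH$, with union $U$ and set of indices $\mathcal M$. For each $s$,
let $U_s$ be the union of the images in $G/N$ of those cosets with
$|N:H\cap N|=s$, and let $\mathcal M_s$ be the set of indices of those
images.

If $gH$ meets $xN$, then $x^{-1}(gH\cap xN)$ is a left coset of $H\cap N$
in $N$. Hence the sum of $1/s$, over those $s$ for which $xN\in U_s$, is
at most $L'$ times the density of $U$ in $xN$. Averaging over $xN$ gives
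$\sum_s\mu(U_s)/s\le L'\mu(U)$. Every member of $\mathcal M$ has the form
$sm$ with $m\in\mathcal M_s$, and therefore
$$\sigma(\mathcal M)\le\sum_s\frac{\sigma(\mathcal M_s)}{s}
\le L''\sum_s\frac{\mu(U_s)}{s}\le L'L''\mu(U).$$
\end{proof}

\subsection{Soluble groups}

For a finite set $I$ of positive integers, let $Z(I)$ be the set of
integers that are divisible by a member of $I$. Write $\rho$ for the
density of a periodic set of integers.

\begin{lemma}\label{soluble}
Let $U$ be a union of left cosets in a finite soluble group $G$, and let
$I$ be the set of their indices. Then $\mu(U)\ge\rho(Z(I))$. If $|G|$ is
$p$-smooth, then $L(G,\calh)\le K(p)$ for every $\calh$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case of the trivial group being clear. Let
$N$ be a normal subgroup of prime index $q$. A coset $gH$ of index $m$
with $H\not\le N$ meets every coset of $N$ in a translate of a subgroup of
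index $m$ in $N$. Let $I_0$ be the set of these indices. If $H\le N$, then
$gH$ lies in a single coset of $N$, and $H$ has index $m/q$ in $N$. For
$1\le c\le q$, let $I_c$ be the set of numbers $m/q$ that arise in the
$c$th coset of $N$.

Put $I'=I_1\cup\cdots\cup I_q$, so that $I=I_0\cup qI'$. By induction,
$$\mu(U)\ge\frac1q\sum_{c=1}^q\rho(Z(I_0\cup I_c))
\ge\rho(Z(I_0))+\frac1q\,\rho\bigl(Z(I')\setminus Z(I_0)\bigr).$$
If $qx\notin Z(I_0)$ then $x\notin Z(I_0)$. So $Z(qI')\setminus Z(I_0)$ is
contained in $q\,(Z(I')\setminus Z(I_0))$, and the right-hand side above
is at least $\rho(Z(I))$.

For the last statement, consider for each $m\in I$ the set of integers
$mx$ such that $x$ has no prime factor $q\le p$. These sets are disjoint,
lie in $Z(I)$, and have density $1/(mK(p))$.
\end{proof}

\subsection{The eigenvalue $\lambda$}

Bondarenko and Seip~\cite{bs} bounded the sum of the entries of the matrix
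that defines $\lambda(\calu)$. By a result of Aistleitner, Berkes and
Seip~\cite{abs}, their bound carries over to the largest eigenvalue. For
$k=|\calu|$ large, it gives
$$\log\lambda(\calu)=O\Bigl(\sqrt{\log k\,\log\log\log k/\log\log k}\Bigr).$$
We use only the consequence that there is an absolute constant $B$ such
that
\begin{equation}\label{bs}
\lambda(\calu)\le e^{B\sqrt{\log|\calu|}}
\end{equation}
for every $\calu$. The other estimate that we need is elementary.

\begin{lemma}\label{eigen}
For each $\delta>0$ there is a constant $C$ with the following property.
Suppose that $x\ge\max\{C,e^{Ch(j)}\}$, and that $\calu$ is a non-empty
finite set of $x$-smooth numbers, each with at most $j$ prime factors.
Then $\lambda(\calu)\le x^\delta$.
\end{lemma}

\begin{proof}
Put $l=\sum_{q\le x}1/q$ and $\theta=2+\sqrt{j/l}$. Let $v$ be the
completely multiplicative function with $v(q)=\min(\theta,\sqrt q)$.
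Conjugating by a diagonal matrix, we may replace the matrix that defines
$\lambda(\calu)$ by the matrix with entries
$$\frac{\gcd(m,m')}{m'}\cdot\frac{v(m')}{v(m)}.$$
So $\lambda(\calu)$ is at most the largest row sum of the latter matrix.

In the row indexed by $m$, extend the sum to all $x$-smooth $m'$. It
becomes a product over the primes $q\le x$. If $q\nmid m$, the factor at
$q$ is $(1-v(q)/q)^{-1}$. If $q\mid m$, it is at most
$(1-v(q)/q)^{-1}+(v(q)-1)^{-1}$. Since $v(q)/q\le2^{-1/2}$, the logarithm
of the row sum is at most
$$\sum_{q\le x}\frac{2v(q)}{q}+\sum_{q\mid m}\frac1{v(q)-1}.$$
The first of these sums is at most $2\theta l$. In the second, a term with
$q\le\theta^2$ is at most $4/\sqrt q\le4\theta/q$, and every other term is
at most $2/\theta$. Hence
$$\log\lambda(\calu)\le6\theta l+\frac{2j}{\theta}\le12\,l+8\sqrt{jl}.$$

Put $y=\log x$. For large $x$ we have $l\le2\log y$. If $x$ is large and
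$\lambda(\calu)>x^\delta$, it follows that $y^2\le Bj\log y$, where $B$
depends only on $\delta$. This implies that $y\le Bj$, and hence that
$y^2\le Bj\log(Bj)$. For $C$ large enough, this contradicts $y\ge Ch(j)$.
\end{proof}

\end{document}
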